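\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ri}{ri}

\title{A Liouville criterion for general systems\\ of Lane--Emden type in cone--like domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for the system
$-\Delta u_i=c_i|x|^{-s_i}u_1^{p_{i1}}\cdots u_k^{p_{ik}}$, $i=1,\dots,k$,
to admit positive supersolutions near infinity in an exterior domain or a smooth cone.
The number of equations and the real exponents are arbitrary, and all critical cases are included.
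The condition is the solvability of an explicit finite system of linear inequalities.
We also treat Hardy potentials and, in exterior domains, $m$--Laplace and Isaacs operators.
In particular, we settle the critical cases left open by Chen, R\u adulescu and Zhang.
\end{abstract}

\section{Introduction}

This paper deals with positive supersolutions to the system
\begin{equation}\label{S}
-\Delta u_i-\frac{\mu_i}{|x|^2}u_i=\frac{c_i}{|x|^{s_i}}\prod_{j=1}^k u_j^{p_{ij}}
\quad\mbox{in }\:\C_\Omega^\rho,\qquad i=1,\dots,k,
\end{equation}
where $p_{ij},s_i,\mu_i\in\R$ and $c_i>0$. The domain is
$$\C_\Omega^\rho:=\{r\omega:\ r>\rho,\ \omega\in\Omega\}\subset\R^N,\qquad N\ge2,$$
with $\Omega\subseteq S^{N-1}$ open and connected.
A {\em positive supersolution} is a $k$--tuple of positive functions $u_i\in H^1_{loc}(\C_\Omega^\rho)$
for which the right hand sides are locally integrable and (\ref{S}) holds in the sense of distributions
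with $\ge$ in place of $=$. No boundary or growth conditions are imposed.
We say that (\ref{S}) {\em admits positive supersolutions} if it has one for some $\rho>0$ and some $c_1,\dots,c_k>0$.
Put
$$A:=(\delta_{ij}-p_{ij})_{i,j=1}^k,\qquad b_i:=2-s_i,\qquad \mu_\ast:=\lambda_1+\frac{(N-2)^2}{4},$$
where $\lambda_1\ge0$ is the first Dirichlet eigenvalue of the spherical Laplacian $-\Delta_\omega$ in $\Omega$.

\begin{remark}\label{R1}
$(i)$ The constants $c_i$ play no role unless there is a nonzero $\xi\in[0,\infty)^k$ with
$\xi^TA=0$ and $\xi\cdot b=0$. If there is no such $\xi$, our existence results hold for all $c_i>0$, with $\rho$ large.
The model for the exceptional case is the linear equation $-\Delta u=c|x|^{-2}u$, where $c$ must be small.

$(ii)$ If $\mu_i>\mu_\ast$, then already $-\Delta u\ge\mu_i|x|^{-2}u$ has no positive solution in $\C_\Omega^\rho$ (see \cite{LLM}).
We therefore assume throughout that $\mu_i\le\mu_\ast$.
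\end{remark}

Denote by $\alpha_i^-\le\alpha_i^+$ the roots of the polynomial
$$\ell_i(\alpha):=\lambda_1-\mu_i-\alpha(\alpha+N-2).$$
They coincide only when $\mu_i=\mu_\ast$.

The {\em scalar} case is well understood. For $\mu=0$ and $s<2$, positive supersolutions exist
exactly when $(1-p)\alpha^->2-s$ or $(1-p)\alpha^+>2-s$.
The first range goes back to Bandle and Levine \cite{BL}, Bandle and Ess\'en \cite{BE} and
Berestycki, Capuzzo--Dolcetta and Nirenberg \cite{BCN}. The second is due to Kondratiev, Liskevich, Moroz and Sobol \cite{KLMS}.
Hardy potentials were treated in \cite{LLM}.

For {\em systems} the known results concern particular families.
The Lane--Emden system $-\Delta u\ge v^p$, $-\Delta v\ge u^q$ was studied in $\R^N$ by Mitidieri \cite{M} and
Serrin and Zou \cite{SZ}, in cones by Birindelli and Mitidieri \cite{BM}, and with weights by Carioli and Musina \cite{CM}.
Chen, R\u adulescu and Zhang \cite{CRZ} added Hardy potentials and left the problem open on the critical curves.
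Two equations with products of powers were considered by Bidaut--V\'eron \cite{BV} and by Bidaut--V\'eron and Pohozaev \cite{BVP}.
See \cite{DM} for more components and \cite{GM} for some systems with negative exponents.
Closest to the present paper is the work of Armstrong and Sirakov \cite{AS}, whose method covers quasilinear and fully nonlinear operators.
They point out in \cite[Section 6]{AS} that an attempt at a general result for systems meets
``a combinatorial explosion of cases'', and they confine themselves to examples.
To our knowledge, no necessary and sufficient condition covering all real exponents was known, even for $k=2$.

We show that the answer can be read off the polytope
$$\Gamma:=\{\gamma\in\R^k:\ \alpha_i^-\le\gamma_i\le\alpha_i^+,\ \ (A\gamma)_i\ge b_i\ \mbox{ for all }i\}.$$
For $\gamma\in\Gamma$ let
$$E(\gamma):=\{i:\ \gamma_i\in\{\alpha_i^-,\alpha_i^+\}\},\qquad J(\gamma):=\{i:\ (A\gamma)_i=b_i\}.$$
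We call $\gamma\in\Gamma$ {\em admissible} if $E(\gamma)\cap J(\gamma)=\emptyset$. Our main result is the following.

\begin{theorem}\label{Main}
Let $\mu_i<\mu_\ast$ for all $i$.
\begin{itemize}
\item[$a)$] Let $\Omega=S^{N-1}$, or let $\Omega$ be arbitrary and all $p_{ij}\ge0$.
Then (\ref{S}) admits positive supersolutions if and only if $\Gamma$ contains an admissible point.
\item[$b)$] Let $\Omega$ have nonempty smooth boundary. Then (\ref{S}) admits positive supersolutions if and only if
there are an admissible $\gamma\in\Gamma$ and a vector $\kappa\in[0,1]^k$ such that
\begin{equation}\label{B}
\begin{array}{ll}
\kappa_i=1&\mbox{for }i\in E(\gamma),\\[2pt]
(A\kappa)_i\le2&\mbox{for }i\in J(\gamma),\mbox{ with strict inequality if }\kappa_i\in\{0,1\}.
\end{array}
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}\label{R2}
$(i)$ For arbitrary $\Omega$ and real $p_{ij}$, the existence of an admissible $\gamma$ is still necessary.
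It is sufficient if $\sum_{j\in E(\gamma)}p_{ij}\ge0$ for all $i\in J(\gamma)$,
in particular if $E(\gamma)$ or $J(\gamma)$ is empty.

$(ii)$ If one of the inequalities defining a polyhedron is an equality at a point of its relative interior,
then it is an equality on the whole polyhedron. So it suffices to test a single point of the relative interior $\ri\Gamma$,
and the criterion can be checked by linear programming.

$(iii)$ Condition (\ref{B}) has no scalar counterpart. Consider
$$-\Delta u=uv^{-q},\qquad-\Delta v=v^{-q},\qquad q>0,$$
with $\Omega$ as in $b)$. There are positive supersolutions for $q>2/\alpha^+$ and none for $q<2/\alpha^+$.
For $q=2/\alpha^+$ we have $E=\{2\}$, $J=\{1\}$, and (\ref{B}) reduces to $q\le2$.
Thus the critical exponent belongs to the existence range if and only if $\lambda_1\ge N-1$.
\end{remark}

If some $\mu_i$ equals $\mu_\ast$, as happens for the Laplacian outside a disc in $\R^2$, logarithms enter.
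Given $\gamma\in\Gamma$, let $n_i\in\{0,1,2\}$ be the multiplicity of $\gamma_i$ as a root of $\ell_i$, and let
$$\Lambda_i:=\begin{cases}
\R&\mbox{if }\alpha_i^-<\gamma_i<\alpha_i^+,\\
[0,\infty)&\mbox{if }\alpha_i^-=\gamma_i<\alpha_i^+,\\
(-\infty,0]&\mbox{if }\alpha_i^-<\gamma_i=\alpha_i^+,\\
[0,1]&\mbox{if }\alpha_i^-=\gamma_i=\alpha_i^+.
\end{cases}$$

\begin{theorem}\label{Log}
Let $\mu_i\le\mu_\ast$ for all $i$. Let $\Omega=S^{N-1}$, or let $\Omega$ be arbitrary and all $p_{ij}\ge0$.
Then (\ref{S}) admits positive supersolutions if and only if there are $\gamma\in\Gamma$ and
$\beta\in\Lambda_1\times\dots\times\Lambda_k$ such that $(A\beta)_i\ge n_i$ for all $i\in J(\gamma)$,
with strict inequality if $\beta_i$ is an endpoint of $\Lambda_i$.
\end{theorem}

The Kelvin transform $\hat u_i(x)=|x|^{2-N}u_i(x/|x|^2)$ carries supersolutions near the vertex to supersolutions near infinity.
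It preserves $\mu_i$, $c_i$ and $A$, and replaces $b$ by $\hat b=(2-N)A\mathbf 1-b$, where $\mathbf 1=(1,\dots,1)$.
So both theorems apply near the vertex as well. The next statement, together with the one obtained by exchanging $u$ and $v$,
covers all the critical curves listed as open in \cite{CRZ}.

\begin{corollary}\label{Hardy}
Let $N\ge3$, $p,q>0$, $0<\mu_1\le\frac{(N-2)^2}4$ and $\mu_2\le\frac{(N-2)^2}4$. If $(pq-1)\alpha_1^++2p+2=0$, then the system
$$-\Delta u-\frac{\mu_1}{|x|^2}u=v^p,\qquad-\Delta v-\frac{\mu_2}{|x|^2}v=u^q$$
has no positive supersolution in any punctured neighborhood of the origin.
\end{corollary}

Finally, consider the setting of \cite{AS}:
\begin{equation}\label{Q}
-Q_i[u_i]=\frac{c_i}{|x|^{s_i}}\prod_{j=1}^ku_j^{p_{ij}}\quad\mbox{for }\:|x|>\rho,\qquad i=1,\dots,k.
\end{equation}
Each $Q_i$ is either the $m_i$--Laplacian, $m_i>1$, or an Isaacs operator, that is,
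a uniformly elliptic and positively $1$--homogeneous function of $D^2u$. In the latter case we put $m_i:=2$.
Supersolutions are continuous, and are understood in the weak or the viscosity sense respectively.
The equation $Q_i[u]=0$ has two $C^1$ fundamental solutions in $\R^N\setminus\{0\}$,
a radially decreasing $\Phi_i$ and a radially increasing $\tilde\Phi_i$ \cite{ASS}.
They are homogeneous of some degrees $a_i$ and $\tilde a_i$, where degree zero stands for logarithmic behavior.
For the $m$--Laplacian $a=\tilde a=\frac{m-N}{m-1}$. For system (\ref{Q}) we define $\Gamma$ and $J(\gamma)$ as before, using
$$\alpha_i^-:=\min\{a_i,0\},\quad\alpha_i^+:=\max\{\tilde a_i,0\},\quad
A:=\big((m_i-1)\delta_{ij}-p_{ij}\big),\quad b_i:=m_i-s_i.$$
There is one exception. If $\tilde a_i<0\le a_i$, which can happen only for Isaacs operators,
we call $i$ {\em exceptional} and put $b_i:=2-s_i-\tilde a_i$.

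\begin{theorem}\label{Nonlinear}
Let $\tilde a_i\ne0$ for all $i$ (for the $m_i$--Laplacian this means $m_i\neq N$). Then (\ref{Q}) admits positive supersolutions
if and only if there is $\gamma\in\Gamma$ with $\gamma_i\notin\{\alpha_i^-,0,\alpha_i^+\}$ for all $i\in J(\gamma)$.
\end{theorem}

The nonexistence proofs rest on the fact that the system is a convex constraint on $(\log u_1,\dots,\log u_k)$,
whatever the signs of the $p_{ij}$. The usual case analysis is replaced by Hoffman's error bound for linear inequalities.
Sections 2, 3 and 4 contain the proofs of Theorems \ref{Main}, \ref{Log} and \ref{Nonlinear}.

\section{Proof of Theorem \ref{Main}}

Let $\phi>0$ be the eigenfunction corresponding to $\lambda_1$, with $\int_\Omega\phi^2=1$. It is bounded.
In the variable $t=\log r$ a supersolution to (\ref{S}) is a solution of
\begin{equation}\label{cyl}
\LL_iu_i:=\big(-\partial_t^2-(N-2)\partial_t-\Delta_\omega-\mu_i\big)u_i\ge c_ie^{b_it}\prod_ju_j^{p_{ij}}
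\quad\mbox{in }\:(t_0,\infty)\times\Omega.
\end{equation}
Note that $\LL_i(v(t)\phi)=\phi\,\ell_i(\partial_t)v$.
The signs $\lesssim$, $\gtrsim$, $\asymp$ denote inequalities up to positive constant factors, valid for all large $t$.

\paragraph{Existence.}
As in the scalar case \cite{KLMS}, we start from separated solutions.

\begin{lemma}\label{lift}
Let $f=e^{at}t^\beta$ with $a,\beta\in\R$, and let $v(t)>0$ be smooth with $\ell_i(\partial_t)v\gtrsim f$.
Then there is a smooth $u\asymp v\phi+f$ such that $\LL_iu\ge f$ for large $t$.
\end{lemma}

\proof
Fix $\lambda>\max\{0,\mu_i+a(a+N-2)\}$. Since $\phi>0$ and $H^1_0(\Omega)$ embeds compactly in $L^2(\Omega)$,
the first Dirichlet eigenvalue of $-\Delta_\omega+M\phi$ tends to infinity with $M$. Choose $M$ so that it exceeds $\lambda$.
Then the problem
$$(-\Delta_\omega+M\phi-\lambda)\zeta_0=\lambda+1,\qquad\zeta_0\in H^1_0(\Omega),$$
has a nonnegative solution, which is bounded and smooth in $\Omega$.
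The function $\zeta:=1+\zeta_0$ satisfies $-\Delta_\omega\zeta-\lambda\zeta\ge1-K\phi$ with $K=M\|\zeta_0\|_\infty$.
Hence $\LL_i(f\zeta)\ge f(1-K\phi)$ for large $t$. Take $u=Cv\phi+f\zeta$ with $C$ large.
\qed\medskip

Let $\gamma$ be admissible, $E=E(\gamma)$, $J=J(\gamma)$. For small $\eps>0$ put $h:=\phi+e^{-\eps t}$.
We construct functions $u_i\asymp e^{\gamma_it}h^{\kappa_i}$ such that
\begin{equation}\label{gain}
\LL_iu_i\gtrsim e^{-\eps t}u_i\quad(i\in E),\qquad\qquad\LL_iu_i\gtrsim h^{-\sigma_i}u_i\quad(i\notin E),
\end{equation}
where $\kappa_i$ and $\sigma_i\ge0$ do not depend on $\eps$.
For such functions the right hand side of (\ref{cyl}), divided by $c_iu_i$, is comparable to
$$e^{(b_i-(A\gamma)_i)t}\,h^{-(A\kappa)_i}.$$
Since $e^{-\eps t}\le h\lesssim1$, the inequalities (\ref{cyl}) with $i\notin J$ hold for any $c_i$, provided $\eps$ is small and $t$ is large.
If $i\in J$, then $i\notin E$, and (\ref{cyl}) holds for small $c_i$ provided that
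\begin{equation}\label{need}
(A\kappa)_i\le\sigma_i\quad\mbox{or}\quad h\asymp1.
\end{equation}

For $i\in E$ we apply Lemma \ref{lift} with $f=e^{(\gamma_i-\eps)t}$ and $v=e^{\gamma_it}\pm f$,
where the sign is that of $\ell_i(\gamma_i-\eps)$. This gives (\ref{gain}) with $\kappa_i=1$.
For $i\notin E$ we distinguish the two parts of the theorem.

\paragraph{\it Case $a)$.}
Lemma \ref{lift} with $v=f=e^{\gamma_it}$ gives (\ref{gain}) with $\kappa_i=\sigma_i=0$.
For $i\in J$ we then have $(A\kappa)_i=-\sum_{j\in E}p_{ij}$. If $\Omega=S^{N-1}$, then $h\asymp1$.
So (\ref{need}) holds under the assumptions of $a)$, and also under those of Remark \ref{R2}$(i)$.

\paragraph{\it Case $b)$.}
Let $\kappa$ satisfy (\ref{B}). For $\nu\in(0,1)$ put
$$F(h):=1+h^\nu\ \mbox{ if }\kappa_i=0,\qquad F(h):=h^{\kappa_i}\ \mbox{ if }0<\kappa_i<1,\qquad
F(h):=\frac h{1+h^\nu}\ \mbox{ if }\kappa_i=1.$$
Let $\sigma_i:=2$ in the second case and $\sigma_i:=2-\nu$ in the other two. By (\ref{B}), condition (\ref{need}) holds for small $\nu$.
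On the range of $h$ we have $F\asymp h^{\kappa_i}$, $0\le hF'\le F$ and $-F''\asymp h^{-\sigma_i}F$.

Write $\M U:=e^{-\gamma_it}\LL_i(e^{\gamma_it}U)$. Since $|h_t|+|h_{tt}|+|\Delta_\omega h|\lesssim h$, we have
$$\M F(h)\ge-F''(h)|\nabla_\omega\phi|^2-CF(h).$$
By Hopf's lemma $|\nabla_\omega\phi|$ is bounded away from zero where $\phi$ is small.
Hence there is $h_0>0$ such that $\M F(h)\gtrsim h^{-\sigma_i}F(h)$ where $h\le h_0$.
Where $h>h_0$ and $t$ is large, we have $\M F(h)\ge-C$ and $\phi\ge h_0/2$.
Finally, $\M\phi=\ell_i(\gamma_i)\phi$ and $\ell_i(\gamma_i)>0$.
So $u_i:=e^{\gamma_it}(F(h)+K\phi)\asymp e^{\gamma_it}h^{\kappa_i}$ satisfies (\ref{gain}) for large $K$.

\medskip
It remains to justify Remark \ref{R1}$(i)$. A vector $\xi$ supported in $J$ with $\xi^TA=0$ also satisfies $\xi\cdot b=\xi^TA\gamma=0$.
So in the absence of a vector as in that remark, Gordan's alternative gives $x\in\R^k$ with $(Ax)_i>0$ for all $i\in J$.
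Replacing each $u_j$ by $e^{Mx_j}u_j$ multiplies the permitted value of $c_i$ by $e^{M(Ax)_i}$, and we take $M$ large.
The same argument applies to the constructions in Sections 3 and 4.

\paragraph{Nonexistence.}
Let $(u_i)$ be a positive solution of (\ref{cyl}). For the moment $\Omega$ is arbitrary and $\mu_i\le\mu_\ast$.
By the weak Harnack inequality $u_i$ is locally bounded away from zero, so $w_i:=\log u_i\in H^1_{loc}$.
Dividing test functions by $u_i$ we obtain, in the sense of distributions,
\begin{equation}\label{logs}
-\partial_t^2w_i-\Delta_\omega w_i-(\partial_tw_i)^2-(N-2)\partial_tw_i-|\nabla_\omega w_i|^2-\mu_i
\ \ge\ V_i:=c_ie^{b_it-(Aw)_i}.
\end{equation}
We need three lemmas. The first uses Picone's device, familiar from the theory of sublinear equations \cite{BO}.

\begin{lemma}\label{mean}
The functions $Y_i(t):=\int_\Omega\phi^2w_i(t,\cdot)$ belong to $H^1_{loc}(t_0,\infty)$ and satisfy
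\begin{equation}\label{ric}
-Y_i''+(Y_i'-\alpha_i^-)(\alpha_i^+-Y_i')\ge c_ig_i+D_i,
\end{equation}
where $g_i:=e^{b_it-(AY)_i}$ and $D_i:=\int_\Omega|\phi\nabla_\omega w_i-\nabla_\omega\phi|^2$.
\end{lemma}

\proof
We drop the index $i$. Let $\phi_n\in C_0^\infty(\Omega)$ converge to $\phi$ in $H^1_0(\Omega)$ and almost everywhere,
and let $\eta\in C_0^\infty(t_0,\infty)$. Testing (\ref{logs}) with $\eta^2\phi_n^2$ gives
\begin{multline}\label{picone}
\iint\eta^2\Big(\phi_n^2w_t^2+|\phi_n\nabla_\omega w-\nabla_\omega\phi_n|^2+\phi_n^2V\Big)\\
\le\iint\eta^2\big(|\nabla_\omega\phi_n|^2-\mu\phi_n^2\big)+\iint\big(2\eta'-(N-2)\eta\big)\eta\,\phi_n^2w_t.
\end{multline}
It follows that $\eta\phi_nw_t$ is bounded in $L^2$, and so converges weakly to $\eta\phi w_t$.
Thus the right hand side converges, and by Fatou's lemma (\ref{picone}) holds with $\phi$ in place of $\phi_n$.
In particular, $\phi w_t$ and $\phi\nabla_\omega w$ are square integrable over $\Omega$ times any compact interval.

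Let $\lambda_2>\lambda_1$ be the second Dirichlet eigenvalue. If $f\in H^1_{loc}(\Omega)$ and $\phi\nabla_\omega f\in L^2$,
then $\phi f\in L^2$ and
\begin{equation}\label{poinc}
(\lambda_2-\lambda_1)\int_\Omega\phi^2\Big(f-\int_\Omega\phi^2f\Big)^2\le\int_\Omega\phi^2|\nabla_\omega f|^2.
\end{equation}
Indeed, for bounded $f$ we have $\phi f\in H^1_0(\Omega)$, and the right hand side equals
$\int(|\nabla_\omega(\phi f)|^2-\lambda_1\phi^2f^2)$. The general case follows by truncation.

Hence $Y$ is finite, $Y\in H^1_{loc}$ and $Y'=\int\phi^2w_t$.
By Jensen's inequality $\int\phi^2w_t^2\ge Y'^2$ and $\int\phi^2V\ge cg$.
So (\ref{picone}) yields (\ref{ric}) tested with $\eta^2$.
This suffices, since every nonnegative test function is a limit of squares in $C_0^\infty$.
\qed

\begin{lemma}\label{ODE}
Let $\alpha^-\le\alpha^+$. Suppose that $Y\in H^1_{loc}(t_0,\infty)$ and $0\le g\in L^1_{loc}(t_0,\infty)$ satisfy
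$$-Y''+(Y'-\alpha^-)(\alpha^+-Y')\ge g.$$
Fix $t_1>\max\{t_0,1\}$. Then for $t\ge t_1$:
\begin{itemize}
\item[$i)$] $|Y'|\le C$ and $\int_t^{t+1}g\le C$;
\item[$ii)$] if $\alpha^-<\alpha^+$, then $\alpha^-t-C\le Y(t)\le\alpha^+t+C$ and
$\int_{t_1}^tg\le C(1+|Y(t)-\alpha^\pm t|)$ for either sign;
\item[$iii)$] if $\alpha^-=\alpha^+$, then $|Y(t)-\alpha^-t|\le\log t+C$.
\end{itemize}
\end{lemma}

\proof
Put $a:=\alpha^+-\alpha^-$ and $z:=Y-\alpha^-t$. Then $v:=e^z$ satisfies $v''\le av'$.
So $v$ is a positive concave function of $\sigma=e^{at}$ (of $\sigma=t$ if $a=0$) on a half--line $\sigma>\sigma_0$.
Therefore $0\le v_\sigma\le v/(\sigma-\sigma_0)$. That is, $0\le z'\le a+Ce^{-at}$ if $a>0$, and $0\le z'\le(t-t_0)^{-1}$ if $a=0$.
This proves the bounds on $Y$ and $Y'$. Integrating the differential inequality over $[t',t]\subset[t_1,\infty)$, we get
$$\int_{t'}^tg\le C+\int_{t'}^tz'(a-z').$$
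The bounds on $g$ follow because $z'(a-z')\le a\min\{z',a-z'\}$.
\qed\medskip

The third lemma is based on a theorem of Hoffman \cite{H}: for every real matrix $B$ there is a constant $H$ such that
\begin{equation}\label{hoff}
\dist\big(y,\{x:Bx\ge d\}\big)\le H\,|(d-By)_+|
\end{equation}
for all vectors $y$, and all $d$ for which $\{x:Bx\ge d\}$ is nonempty.

Let $I_1,\dots,I_k$ be closed intervals, possibly unbounded or reduced to points. Let $b_i'\in[-\infty,\infty)$ and
$$\Pi:=\{x\in I_1\times\dots\times I_k:\ (Ax)_i\ge b_i'\ \mbox{ for all }i\}.$$

\begin{lemma}\label{LP}
Let $T\subset[1,\infty)$ be unbounded, and let $y:T\to\R^k$ satisfy $|y(t)|\le Ct$ and $\dist(y_i(t),tI_i)\le C$ for all $i$.
Put $G_i(t):=e^{b_i't-(Ay(t))_i}$, with $e^{-\infty}=0$.
\begin{itemize}
\item[$i)$] Suppose that all $G_i$ are bounded on $T$. Then $\Pi\ne\emptyset$. Moreover, let $x\in\ri\Pi$.
If $(Ax)_i=b_i'$, then $\inf_TG_i>0$. If $x_i$ is an endpoint of $I_i$, then $y_i(t)-x_it$ is bounded on $T$.
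\item[$ii)$] Suppose that $T=[t_1,\infty)$, that $y$ is continuous, and that for all $i$
$$\int_{t_1}^tG_i\le Ct,\qquad\int_{t_1}^tG_i\le C(1+|y_i(t)-\alpha t|)\ \mbox{ for each finite endpoint $\alpha$ of $I_i$}.$$
Then $\Pi\ne\emptyset$, and every $x\in\ri\Pi$ satisfies $(Ax)_i>b_i'$ whenever $x_i$ is an endpoint of $I_i$.
\end{itemize}
\end{lemma}

\proof
$i)$ Any limit point of $y(t)/t$ as $t\to\infty$ in $T$ lies in $\Pi$.
The polyhedra $t\Pi$ are defined by one and the same matrix, and $y(t)$ violates their constraints by bounded amounts.
By (\ref{hoff}), $y(t)=t\,x(t)+O(1)$ with $x(t)\in\Pi$.
Both assertions follow, since a constraint which is an equality at $x\in\ri\Pi$ is also an equality at $x(t)$.

$ii)$ By Chebyshev's inequality there is $M$ such that the set $T':=\{t\in T:\sum_iG_i(t)\le M\}$
satisfies $|T'\cap[t_1,t]|\ge t/2$ for large $t$. Apply $i)$ on $T'$.
Suppose that $x\in\ri\Pi$, that $(Ax)_i=b_i'$, and that $x_i$ is an endpoint of $I_i$.
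Then $\int_{t_1}^tG_i\gtrsim t$, while $y_i(t)-x_it$ is bounded on $T'$. This contradicts the hypothesis.
\qed

\paragraph{\it Nonexistence -- the condition at infinity.}
By Lemmas \ref{mean} and \ref{ODE}, $\log g_i$ is Lipschitz on $[t_1,\infty)$ and $\int_t^{t+1}(g_i+D_i)\le C$. Hence
\begin{equation}\label{gb}
g_i\le C\quad\mbox{on }[t_1,\infty).
\end{equation}
Now let $\mu_i<\mu_\ast$ for all $i$. Then both parts of Lemma \ref{LP} apply with $y=Y$, $I_i=[\alpha_i^-,\alpha_i^+]$ and $b'=b$.
Thus $\Gamma\ne\emptyset$ and every $\gamma\in\ri\Gamma$ is admissible. This proves $a)$ and Remark \ref{R2}$(i)$.

Fix such a $\gamma$ and write $E=E(\gamma)$, $J=J(\gamma)$. Lemma \ref{LP}$(i)$ and Lemma \ref{ODE}$(ii)$ give in addition
\begin{equation}\label{rigid}
\inf_{t\ge t_1}g_i>0\quad(i\in J),\qquad\qquad\int_{t_1}^\infty D_i<\infty\quad(i\in E).
\end{equation}

\paragraph{\it Nonexistence -- the condition at the lateral boundary.}
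Let $\Omega$ be as in $b)$. We first pass to a system on $\Omega$. Fix $\eta\in C_0^\infty(0,1)$ with $\int\eta^2=1$ and put
$$W_{i,n}(\omega):=\int\eta^2(t-n)\big(w_i(t,\omega)-Y_i(t)\big)\,dt.$$
Then $\int\phi^2W_{i,n}=0$ and
\begin{equation}\label{Wn}
\int_\Omega|\phi\nabla_\omega W_{i,n}-\nabla_\omega\phi|^2\le C\int_n^{n+1}D_i\le C.
\end{equation}
By (\ref{poinc}), along a subsequence $W_{i,n}\to W_i$ weakly in $H^1_{loc}(\Omega)$ and almost everywhere.
By (\ref{rigid}) and (\ref{Wn}), the function $W_i-\log\phi$ is constant for $i\in E$.

Test (\ref{logs}) with $\eta^2(t-n)\psi(\omega)$, where $0\le\psi\in C_0^\infty(\Omega)$. The terms with $t$--derivatives are estimated by
$$2\eta\eta'w_t-\eta^2\big(w_t^2+(N-2)w_t\big)\le\big(\eta'-\tfrac{N-2}2\eta\big)^2.$$
Write $V_i=c_ig_ie^{-(A(w-Y))_i}$, and use (\ref{rigid}) and Jensen's inequality in $t$. We find that $(W_{i,n})_i$ satisfies
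\begin{equation}\label{ang}
\int_\Omega\big(\nabla_\omega W_i\cdot\nabla_\omega\psi+C\psi\big)\ge
\int_\Omega\psi\big(|\nabla_\omega W_i|^2+\delta_ie^{-(AW)_i}\big),
\end{equation}
where $\delta_i>0$ for $i\in J$, $\delta_i=0$ otherwise, and the constants are independent of $n$ and $\psi$.
By lower semicontinuity and Fatou's lemma, the limit $(W_i)$ satisfies (\ref{ang}) too.

Near $\partial\Omega$ we use the coordinates $(d,\xi)\in(0,d_0)\times\partial\Omega$, where $d$ is the distance to the boundary
and $\xi$ is the nearest boundary point. The volume element is $e^{2\chi}\,dd\,d\xi$, with $\chi$ smooth up to $d=0$.
Let $Z_i(d)$ be the mean value of $W_i+\chi$ over $\xi\in\partial\Omega$. In (\ref{ang}) take $\psi=\theta(d)e^{-2\chi}$
with $0\le\theta\in C_0^\infty(0,d_0)$. The identity
$$|\nabla_\omega W_i|^2+2\nabla_\omega W_i\cdot\nabla_\omega\chi=|\nabla_\omega(W_i+\chi)|^2-|\nabla_\omega\chi|^2$$
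and Jensen's inequality in $\xi$ give, for some $K,c>0$,
$$-Z_i''-Z_i'^2+K^2\ge c\,\delta_ie^{-(AZ)_i}\quad\mbox{on }(0,d_0).$$
Substitute $\tanh Kd=e^{-\tau}$ and $y_i(\tau)=Z_i(d)-\log\cosh Kd$. The left hand side becomes
$K^2e^{2\tau}(\cosh Kd)^{-4}(-y_i''-y_i'^2-y_i')$. Hence, for large $\tau$ and with a new $c>0$,
$$-y_i''+(y_i'+1)(0-y_i')\ge c\,\delta_ie^{-2\tau-(Ay)_i}.$$
Thus Lemma \ref{ODE} applies to each $y_i$ with $\alpha^-=-1$, $\alpha^+=0$.
Moreover, $\phi\asymp d\asymp e^{-\tau}$, so $y_i=-\tau+O(1)$ for $i\in E$.

Take $I_i=\{-1\}$ for $i\in E$ and $I_i=[-1,0]$ otherwise. Take $b_i'=-2$ for $i\in J$ and $b_i'=-\infty$ otherwise.
Then the hypotheses of Lemma \ref{LP}$(ii)$ hold. For $x\in\ri\Pi$, the vector $\kappa:=-x$ satisfies (\ref{B}).
\qed

\section{Proof of Theorem \ref{Log}}

\paragraph{Existence.}
We use the identity
$$\ell_i(\partial_t)(e^{\gamma_it}z)=e^{\gamma_it}\big(\ell_i(\gamma_i)z+\ell_i'(\gamma_i)z'-z''\big).$$
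If $\beta_i$ is interior to $\Lambda_i$, put $z=t^{\beta_i}$ and $\eps_i=0$.
Otherwise put $z=t^{\beta_i}\pm t^{\beta_i-\eps_i}$ with a small $\eps_i>0$, taking the plus sign exactly when $\beta_i-\eps_i\in\Lambda_i$.
In every case
$$\ell_i(\partial_t)(e^{\gamma_it}z)\gtrsim f_i:=e^{\gamma_it}t^{\beta_i-n_i-\eps_i}.$$
Lemma \ref{lift} gives $u_i>0$ with $\LL_iu_i\ge f_i$ and $u_i\lesssim e^{\gamma_it}t^{\beta_i}$.
The last bound is two--sided if $\Omega=S^{N-1}$. Under either assumption of the theorem we therefore have
$$e^{b_it}\prod_ju_j^{p_{ij}}\lesssim f_i\;e^{(b_i-(A\gamma)_i)t}\;t^{\,n_i+\eps_i-(A\beta)_i}.$$
The factor multiplying $f_i$ tends to zero for $i\notin J(\gamma)$. It is bounded for $i\in J(\gamma)$ if the $\eps_i$ are small.
This proves (\ref{cyl}) for small $c_i$.

\paragraph{Nonexistence.}
Let $Y$ and $g_i$ be as in Lemma \ref{mean}. By (\ref{gb}) and Lemma \ref{ODE},
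the vector $Y(t)$ violates the constraints defining $t\Gamma$ by $O(\log t)$.
Hence $\Gamma$ contains the limit points of $Y(t)/t$, and is nonempty.
Let $z(t)$ be the difference between $Y(t)$ and its nearest point in $t\Gamma$. By (\ref{hoff}), $|z(t)|\lesssim\log t$.

Fix $\gamma\in\ri\Gamma$. By Remark \ref{R2}$(ii)$,
$$z_i=Y_i-\gamma_it\quad(i\in E(\gamma)),\qquad\qquad g_i=e^{-(Az)_i}\quad(i\in J(\gamma)).$$
Put $y(\tau):=z(e^\tau)$ and $I_i:=\Lambda_i$. Let $b_i':=n_i$ for $i\in J(\gamma)$ and $b_i':=-\infty$ otherwise.
Then $|y(\tau)|\lesssim\tau$ and $G_i(\tau)\le e^{n_i\tau}g_i(e^\tau)$. We check the remaining hypotheses of Lemma \ref{LP}$(ii)$.

If $n_i=0$, then $I_i=\R$ and $G_i$ is bounded.

If $n_i=1$, then Lemma \ref{ODE}$(ii)$, applied to $Y_i$, gives $\dist(y_i(\tau),\tau I_i)\le C$ and
$$\int^\tau G_i\le\int^{e^\tau}g_i\le C(1+|y_i(\tau)|)\lesssim\tau.$$

If $n_i=2$, then (\ref{ric}) gives $-z_i''-z_i'^2\ge c_ig_i$. In the variable $\tau$ this yields
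$-y_i''+y_i'(1-y_i')\ge c_iG_i$, and we apply Lemma \ref{ODE} with $\alpha^-=0$, $\alpha^+=1$.

Thus any $\beta\in\ri\Pi$ has the required properties.
\qed

\paragraph{\it Proof of Corollary \ref{Hardy}.}
Here $\alpha_1^+<0$, so $pq>1$. Suppose that a supersolution exists, and let $\hat\gamma,\beta$ be given by Theorem \ref{Log}
for its Kelvin transform. Put $\gamma:=(2-N)\mathbf 1-\hat\gamma$. Then $\gamma_1\le\alpha_1^+$ and $b-A\gamma=A\hat\gamma-\hat b\ge0$.
Hence both brackets on the left of
$$(2+p\gamma_2-\gamma_1)+p\,(2+q\gamma_1-\gamma_2)=(pq-1)(\gamma_1-\alpha_1^+)$$
are nonnegative, while the right hand side is nonpositive. So $J(\hat\gamma)=\{1,2\}$ and $\hat\gamma_1=\alpha_1^-$.
It follows that $n_1\ge1$ and $\beta_1\ge0$. But then
$$1\le(A\beta)_1+p\,(A\beta)_2=(1-pq)\beta_1\le0,$$
a contradiction.
\qed

\section{Proof of Theorem \ref{Nonlinear}}

Each of the numbers $\alpha_i^-,0,\alpha_i^+$ is the degree of a positive homogeneous solution of $Q_i[\Psi]=0$,
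namely of $\Phi_i$, $1$ or $\tilde\Phi_i$. We omit the index $i$ when only one equation is involved.

\paragraph{Existence.}
Let $\Psi$ be a fundamental solution of degree $\alpha\ne0$, so that $|\nabla\Psi|\ge|\alpha\Psi|/r$.
If $F'>0$ and $F''<0$, then
$$-Q[F(\Psi)]\gtrsim F'(\Psi)^{m-2}\,|F''(\Psi)|\,|\Psi|^mr^{-m}.$$
For the $m$--Laplacian this is a direct computation. For an Isaacs operator it follows from uniform ellipticity,
because $F^{-1}(\psi)$ touches $\Psi$ from below whenever a test function $\psi$ touches $F(\Psi)$ from below.

If $i$ is not exceptional, choose $\Psi>0$ so that $\theta:=\gamma_i/\alpha\in[0,1]$.
For $0<\theta<1$ take $u_i=\Psi^\theta$. Then $-Q[u_i]\gtrsim r^{(m-1)\gamma_i-m}$.
For $\theta\in\{0,1\}$ take $u_i=\Psi^\theta\pm\Psi^{\theta-\eps/\alpha}$,
with the plus sign exactly when $0<\theta-\eps/\alpha<1$. Then $-Q[u_i]\gtrsim r^{(m-1)\gamma_i-m-m\eps}$ for large $r$.

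If $i$ is exceptional, then $\gamma_i=0$ and $\tilde\Phi<0$. Take $u_i=1-|\tilde\Phi|^{1+\eps}$.
Then $-Q[u_i]\gtrsim r^{\tilde a(1+\eps)-2}$.

In all cases $u_i\asymp r^{\gamma_i}$, and $\eps$ appears only when $(A\gamma)_i>b_i$.
So $(u_i)$ is a supersolution to (\ref{Q}) for small $\eps$, small $c_i$ and large $\rho$.

\paragraph{Nonexistence.}
Let $K:=\{1\le|x|\le2\}$ and $U:=\{e^{-1}<|x|<e\}$. Besides the comparison principle we use two facts,
which are properties (H4) and (H3) in \cite[Section 3]{AS}.
\begin{itemize}
\item[$(P_1)$] For each $\eps>0$ there is $C$ such that every $v>0$ with $-Q[v]\ge0$ in $U$
satisfies $v\le C\min_Kv$ on $K$ outside a set of measure at most $\eps$.
\item[$(P_2)$] Let $\Psi$ be zero or a positive homogeneous solution, and let $c>0$. There is $\delta>0$ with the following property.
If $S\subset K$ is compact, $|S|\ge|K|/2$, $-Q[v]\ge c\,\mathbf 1_S$ in $U$ and $v\ge\Psi$ on $\partial U$, then $v\ge\Psi+\delta$ on $K$.
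\end{itemize}
Let $(u_i)$ be a positive supersolution to (\ref{Q}). For large integers $n$ put
$$y_i(n):=\log\min_{e^nK}u_i,\qquad G_i(n):=e^{b_in-(Ay(n))_i}.$$

We first recall the growth bounds. If $a<0$, comparison of $u+\eps$ with a small multiple of $\Phi$ gives $u\gtrsim r^a$.
If $a\ge0$, then $\Phi\to-\infty$ at infinity, and comparison with the functions $\mathrm{const}+\eps\Phi$ gives
\begin{equation}\label{mono}
u(x)\ge\min_{|z|=R}u(z)\quad\mbox{for }|x|\ge R>\rho.
\end{equation}
Next, fix $R_0>\rho$ and let $M_R:=\max_{|x|=R}\tilde\Phi$. In the annulus $R_0<|x|<R$ we have
$$u\ge\frac{\tilde\Phi-M_{R_0}}{M_R-M_{R_0}}\,\min_{|z|=R}u(z).$$
Evaluating at a fixed point where $\tilde\Phi>M_{R_0}$, and using $\tilde a\neq0$, we get $\min_{|z|=R}u\lesssim R^{\alpha^+}$.
Altogether, $\alpha_i^-n-C\le y_i(n)\le\alpha_i^+n+C$.
If $y_i$ is bounded above, put $I_i:=[\alpha_i^-,0]$.
Otherwise $y_i$ is bounded below, by comparison with constants, and we put $I_i:=[0,\alpha_i^+]$.
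In both cases $\dist(y_i(n),nI_i)\le C$.

By $(P_1)$ there are compact sets $S_n\subset K$ with $|S_n|\ge|K|/2$, on which $u_j(e^nx)\asymp e^{y_j(n)}$ for all $j$.
If $i$ is not exceptional, it follows that $v_n(x):=e^{-y_i(n)}u_i(e^nx)$ satisfies
\begin{equation}\label{resc}
-Q_i[v_n]\gtrsim G_i(n)\,\mathbf 1_{S_n}\quad\mbox{in }U,\qquad\min_Kv_n=1.
\end{equation}
Applying $(P_2)$ with $\Psi=0$ to $G_i(n)^{-1/(m_i-1)}v_n$, we see that $G_i$ is bounded.
This is the basic estimate of \cite[Section 6]{AS}.

Let $i$ be exceptional. Then $y_i$ is bounded, and $u_\infty:=\liminf_{|x|\to\infty}u$ is finite. Put
$$q_n:=\max_{|x|=e^n}\frac{u_\infty-u}{|\tilde\Phi|}.$$
By (\ref{mono}), $q_n\ge0$. By comparison, $v:=u-u_\infty-q_{n-1}\tilde\Phi\ge0$ for $|x|\ge e^{n-1}$.
The function $v$ is a supersolution for Pucci's minimal operator, with the same right hand side as $u$.
Hence $(P_2)$ for that operator gives $v\gtrsim e^{\tilde an}G_i(n)$ on $e^nK$.
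Therefore $q_{n-1}-q_n\gtrsim G_i(n)$, and $G_i(n)\to0$.

We can now apply Lemma \ref{LP}$(i)$ with $b'=b$, where $T$ is the set of large integers. Let $\gamma\in\ri\Pi\subset\Gamma$.
Suppose that $i\in J(\gamma)$ and $\gamma_i\in\{\alpha_i^-,0,\alpha_i^+\}$. Then $\gamma_i$ is an endpoint of $I_i$.
By the lemma, $G_i\gtrsim1$ and $y_i(n)-\gamma_in$ is bounded. In particular, $i$ is not exceptional.

Let $\Psi$ be the positive homogeneous solution of degree $\gamma_i$, and put $\pi_n:=\min_{e^nK}u_i/\Psi$. Then $\pi_n\asymp1$.
The function
$$v(x):=\frac{e^{-\gamma_in}\,u_i(e^nx)}{\min\{\pi_{n-1},\pi_{n+1}\}}$$
satisfies $v\ge\Psi$ on $\partial U$, and $-Q_i[v]\gtrsim\mathbf 1_{S_n}$ by (\ref{resc}).
By $(P_2)$ there is $\delta>0$ such that
$$\pi_n\ge(1+\delta)\min\{\pi_{n-1},\pi_{n+1}\}\quad\mbox{for all large }n.$$
This is impossible, since $0<\liminf\pi_n<\infty$.
\qed

\end{document}
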